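# ON THE BANDWIDTH AND MOMENT CONDITIONS IN NONPARAMETRIC AND SEMIPARAMETRIC TESTING FOR MULTIVARIATE TIME SERIES

Claude

*Autonomous unpublished manuscript*

Yajima and Matsuda test a constraint on a spectral density matrix by comparing a periodogram smoothed over $m$ frequencies with its restricted version. They prove asymptotic normality for Gaussian series when $m\asymp n^\beta$, $1/2<\beta<3/4$. Eichler's related theory allows $1/2<\beta<7/9$ and requires moments of all orders. We obtain a stochastic expansion for every $0<\beta<1$, and from it a necessary and sufficient condition for the normal limit. The expansion covers nonlinear series and linear series with infinite fourth moments. The original centering is valid for $n^{1/3}\ll m\ll n^{7/9}$ when the innovations have moments of order $8/(3-\beta)$, and none of these three exponents can be improved. A Wishart centering removes the lower restriction on $\beta$. For smooth spectra, kernels of higher order remove the upper one.

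## 1. Introduction

Independence, separability, time reversibility and conditional independence all restrict the spectral density matrix of a stationary series (see, e.g., Wahba [17] and Dahlhaus [4]). Yajima and Matsuda [18] test such hypotheses with a single family of statistics. Their main theorem gives a normal limit for a Gaussian series with a twice differentiable spectrum. The smoothing span $m$ must be of order $n^\beta$, $1/2<\beta<3/4$, where $n$ is the sample size.

The closest other work is Eichler [5], who treats integrated squared distances when $n^{1/2}\ll m\ll n^{7/9}$ and cumulants of all orders are summable. Thus $7/9$, as a sufficient exponent, is due to him. Jentsch and Pauly [11] use the same range, with 32 moments for linear processes, and Goto et al. [7] use a narrower one. Loubaton, Rosuel and Vallet [14] also work with $1/2<\beta<7/9$, for independent Gaussian series of growing dimension. Smaller spans are known to be admissible for essentially quadratic statistics built on a parametric fit (Hong [9] and Paparoditis [16]). Nonlinear functions of a periodogram pooled over a fixed number of frequencies are studied by Faÿ [6].

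In this paper, we determine when the general statistic is asymptotically normal, for series of fixed dimension. There are three improvements.

First, every exponent $0<\beta<1$ is covered, and the limit theorem is reduced to the vanishing of one explicit deterministic sequence. In particular, the lower bound $n^{1/2}$ is unnecessary.

Second, the results hold under a cumulant condition weaker than Eichler's. They also hold for linear series with fewer than four moments and a transfer function that is Hölder continuous of any order above $1/2$.

Finally, the resulting conditions for the original statistic are sharp. This also settles what happens for a nonrandom span of the cross-validation order $n^{4/5}$, an order left open in Section 5 of [18].

Section 2 defines the statistics and Section 3 states the theorems. Section 4 gives examples. The theorems are proved in Section 5 from the lemmas of Section 6.

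## 2. Null hypotheses and test statistics

Let $\mathbf Z_s$ be a centered stationary series in $\mathbb R^r$ with spectral density $f(\lambda)=(2\pi)^{-1}\sum_kE(\mathbf Z_k\mathbf Z_0')e^{ik\lambda}$. Let $\mathbb H$ be the real space of Hermitian $r\times r$ matrices, with inner product $\operatorname{tr}(xy)$. As in [18], the null hypothesis is that, for some $\theta_0\in\mathbb R^v$,
$$f(\lambda)=g(\theta_0,f(\lambda))\quad\text{for all }\lambda,\tag{1}$$
where $g$ is a given function with values in $\mathbb H$.

Put $\lambda_j=2\pi j/n$, $f_j=f(\lambda_j)$ and $W_j=(2\pi n)^{-1/2}\sum_{s=1}^n\mathbf Z_se^{is\lambda_j}$. For an even integer $m$ and a kernel $u$ vanishing outside $[-1/2,1/2]$, set $\omega_j=u(j/m)/\sum_ku(k/m)$ and
$$\hat f_t=\sum_j\omega_{j-t}W_jW_j^*,\qquad \bar f_t=\sum_j\omega_{j-t}f_j.$$
The index $t$ always runs from $1$ to $N=[n/2]$. Given a discrepancy $K$ and an estimator $\hat\theta_n$, the statistic of [18] is
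$$T_n=\sum_t\Psi(\hat\theta_n,\hat f_t),\qquad\Psi(\theta,y)=K(y\,g(\theta,y)^{-1}).\tag{2}$$
It is given an arbitrary value when undefined. The leading case is $K_I(B)=\operatorname{tr}B-\log\det B-r$. We write $\Psi(y)=\Psi(\theta_0,y)$.

Let $S=\sum_j\omega_jz_jz_j^*$, where the $z_j$ are independent standard complex normal $r$-vectors. For a small fixed $\epsilon_0>0$, define
$$c_n=\sum_tE\big[\Psi(f_t^{1/2}Sf_t^{1/2});\ \|S-I\|\le\epsilon_0\big],\qquad b_n=\sqrt{\frac mn}\sum_t\Psi(\bar f_t).\tag{3}$$
The centering $c_n$ comes from the Wishart approximation, used for testing already in [17]. The sequence $b_n$ measures how far smoothing moves $f$ away from the hypothesis.

Finally, define a symmetric operator $H(\lambda)$ on $\mathbb H$ by
$$\langle x,Hx\rangle=\tfrac12\Psi''(f)[f^{1/2}xf^{1/2},f^{1/2}xf^{1/2}].$$
With $C_u=\frac12\int u^2$ and $D_u=\frac12\int(u*u)^2$, put
$$\eta=\frac{C_u}\pi\int_0^\pi\operatorname{tr}H(\lambda)\,d\lambda,\qquad\sigma^2=\frac{2D_u}\pi\int_0^\pi\operatorname{tr}[H(\lambda)^2]\,d\lambda.\tag{4}$$
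These are the constants of [18], written without coordinates.

## 3. Theorems

Set
$$h=m/n,\qquad a=(nm)^{-1/4},\qquad e_n=\min(a,h^{1/2}).$$
Let $\mathcal H^\alpha$ be the periodic Hölder class of order $\alpha$. For integer $\alpha$, this means that the derivative of order $\alpha-1$ is Lipschitz. We assume the following.

(A1) $n^\delta\le m\le n^{1-\delta}$ for some $\delta>0$. The kernel is even and continuously differentiable on $[-1/2,1/2]$, with $\int u=1$. It may take negative values.

(A2) $f$ is positive definite and satisfies (1).

(A3) $g$ is $C^3$ near $\{(\theta_0,f(\lambda))\}$. $K$ is $C^4$ near $I$, vanishes at $I$ with its first derivatives, and is nonnegative at matrices similar to positive definite ones.

(A4) $\hat\theta_n-\theta_0=o_p(e_n)$.

(A5) One of the following two conditions holds.

- **(L)** $\mathbf Z_s=\sum_{k\in\mathbb Z}\Phi_k\varepsilon_{s-k}$, where the $\varepsilon_s$ are i.i.d. in $\mathbb R^d$ with mean $0$ and covariance $I$. The function $A(\lambda)=(2\pi)^{-1/2}\sum_k\Phi_ke^{ik\lambda}$ belongs to $\mathcal H^\alpha$, $\alpha>1/2$. Moreover, $E\|\varepsilon_s\|^p<\infty$ for some $p<4$ with $n^{2/p-1}=O(e_n)$.
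- **(N)** $\mathbf Z_s$ is strictly stationary with all moments finite. For each $k\ge2$ and $i<k$, componentwise,
$$\sum_{s_1,\dots,s_{k-1}}(1+|s_i|)\,|\operatorname{cum}(\mathbf Z_{s_1},\dots,\mathbf Z_{s_{k-1}},\mathbf Z_0)|<\infty.$$
Moreover, $f\in\mathcal H^\alpha$ with $\alpha\ge1$ (automatic for $\alpha=1$), and $\Psi$ is $C^{k_0}$ for some $k_0\ge3$ with $n=o(m^{k_0-1})$.

Every $\sqrt n$-consistent estimator satisfies (A4). Since $e_n^3\le a^2h^{1/2}=1/n$, condition (L) forces $p\ge3$. For $m\asymp n^\beta$, it asks for moments of order
$$p(\beta)=\max\Big\{\frac8{3-\beta},\frac4{1+\beta}\Big\}<4.\tag{5}$$

THEOREM 1. *Under* (A1)–(A5),
$$\sqrt{m/n}\,(T_n-c_n)=X_n+b_n+o_p(1)\sqrt{b_n},\qquad X_n\Rightarrow N(0,\sigma^2).\tag{6}$$
*Consequently, the left-hand side converges in law to $N(0,\sigma^2)$ if and only if $b_n\to0$.*

Next, we evaluate $c_n$ and $b_n$. Say that $u$ has order $q\ge2$ if $\int x^lu(x)\,dx=0$ for $0<l<q$. Every kernel in (A1) has order $2$. Call the hypothesis *affine* if all $f(\lambda)$ lie in an affine space whose positive definite elements are fixed by $g(\theta_0,\cdot)$.

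THEOREM 2. *Assume* (A1)–(A5), *and let $u$ have order $q$. If $\alpha>2$ and $q>2$, assume also that $g$ is $C^{\lceil\alpha\rceil+1}$. Put $\rho=\min(2\alpha,\alpha+1,q)$.*

(i) *$c_n=(n/m)\eta+O(n/m^2)+o(\sqrt{n/m})$.*

(ii) *$b_n=O(\sqrt{nm}\,h^{2\rho})+o(1)$. For an affine hypothesis, $b_n=0$ for large $n$.*

(iii) *Suppose that $m=o(n^{(4\rho-1)/(4\rho+1)})$ or that the hypothesis is affine. Then $\sqrt{m/n}\,(T_n-c_n)\Rightarrow N(0,\sigma^2)$. If also $n^{1/3}=o(m)$, then*
$$\sqrt{\frac mn}\Big(T_n-\frac nm\eta\Big)\Rightarrow N(0,\sigma^2).\tag{7}$$

A Gaussian series with a positive definite $C^2$ spectrum has the law of a series in (L) with $A=f^{1/2}$. Hence Theorem 2 contains Theorem 1 of [18]. The admissible exponents $\beta$ are as follows.

| Setting | Centering $(n/m)\eta$ | Centering $c_n$ |
|---|---|---|
| Yajima and Matsuda [18] | $(1/2,3/4)$ | |
| Eichler [5] | $(1/2,7/9)$ | |
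| $\alpha\ge1$, any kernel | $(1/3,7/9)$ | $(0,7/9)$ |
| $\alpha=2$, $q=4$ | $(1/3,11/13)$ | $(0,11/13)$ |
| affine, or $\alpha,q$ large enough for the given $\beta$ | $(1/3,1)$ | $(0,1)$ |

THEOREM 3. *Let $r=3$, $K=K_I$ and $u\equiv1$ on $[-1/2,1/2]$. Consider the hypothesis $(f^{-1})_{13}=0$ of Example 2 below, with $m$ as in* (A1).

(i) *For each $\alpha\in(1/2,1]$, there is a Gaussian series satisfying* (A2) *and* (L) *for which* (7) *holds if and only if*
$$n^{1/3}=o(m)\quad\text{and}\quad m=o(n^{(8\alpha-1)/(8\alpha+1)}).$$
*For $\alpha=1$, it is a moving average of order one, and $b_n\sim(\pi^4/18)(m^9/n^7)^{1/2}$.*

(ii) *Let $m\sim n^\beta$, $1/3<\beta<1$. There is an i.i.d. series satisfying* (A2), *with finite moments of all orders below $8/(3-\beta)$, for which $b_n=0$ and* (7) *fails.*

REMARK 1. (i) Let $m\asymp n^{4/5}$. By Theorems 1 and 3, the normalized statistic with flat weights can tend to $+\infty$ under the null hypothesis. By Theorem 2, a kernel of order four restores (7) under the smoothness assumptions of [18].

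(ii) Suppose that $\Psi$ is $C^4$ and $n^{1/3}=o(m)$. Define $\hat\eta$ and $\hat\sigma^2$ by Riemann sums in (4), with $H$ evaluated at $(\hat\theta_n,\hat f_t)$. Expanding about $(\theta_0,\bar f_t)$ and using (P1) and (P2) of Section 5 gives $\hat\sigma^2\to\sigma^2$ in probability and
$$\hat\eta-\eta=O(h^{\min(\alpha,1)})+o_p(a)+O_p(1/m)=o_p(h^{1/2}).$$
So (7) can be studentized throughout its range when $\sigma>0$.

(iii) The proof of Theorem 1 uses only that $\Psi$ is smooth, nonnegative and zero under the hypothesis. It therefore applies to squared distances of Eichler's type, summed over the Fourier frequencies.

(iv) We do not claim that $\alpha>1/2$ is necessary, or that (5) is sharp for $\beta\le1/3$. The span $m$ is nonrandom throughout.

## 4. Examples

EXAMPLE 1 (*Affine hypotheses*). Absence of cross-correlation, equality of marginal spectra, reality of $f$ and separability are affine hypotheses. Hence (7) holds for all $1/3<\beta<1$.

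For separability, $\hat\theta_n$ is the sample covariance matrix $2\pi n^{-1}\sum_{j=1}^nW_jW_j^*$. Under (L), it need not be $\sqrt n$-consistent. However, the decomposition of $W_j$ in Lemma 7 bounds its error by $O_p(n^{-1/2}+\|n^{-1}\sum_s\varepsilon_s\varepsilon_s'-I\|)=o_p(e_n)$, so (A4) holds.

EXAMPLE 2 (*Decomposable graphs*). Take a decomposable graph on $\{1,\dots,r\}$ with $M\ge1$ missing edges. The hypothesis is that $f^{-1}$ vanishes on these edges. Let $g(y)$ agree with $y$ on the diagonal and the edges, with $g(y)^{-1}$ zero elsewhere, and take $K=K_I$.

Number the vertices so that the earlier neighbors of $i$ form a complete set $B_i$, of size $k_i$. Write $y_{ii\cdot B}=y_{ii}-y_{iB}y_{BB}^{-1}y_{Bi}$. The usual factorization (Lauritzen [13]) gives
$$\Psi(y)=\sum_i\log\big(y_{ii\cdot B_i}/y_{ii\cdot\{1,\dots,i-1\}}\big).$$
By Example 3 of [18], $\eta=C_uM$ and $\sigma^2=D_uM$.

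For $y=f^{1/2}Sf^{1/2}$, a Cholesky factorization shows that the law of $y_{ii\cdot B}/f_{ii\cdot B}$ depends only on $|B|$ and the weights. The truncation in (3) causes errors smaller than any power of $1/n$. Up to these errors, $E\Psi(f^{1/2}Sf^{1/2})-\Psi(f)$ does not depend on $f$, whether or not (1) holds. Thus $c_n$ can be computed at $f=I$.

For $u\equiv1$, the variable $(m+1)y_{ii\cdot B}/f_{ii\cdot B}$ has the gamma law with shape $m+1-|B|$. The recursion for the digamma function then gives
$$c_n=N\sum_{i=2}^r\sum_{k=k_i}^{i-2}\frac1{m-k}+o(1).\tag{8}$$
So $\sqrt{3m/(Mn)}\,(T_n-c_n)$ requires no estimated constants. It is asymptotically standard normal for $0<\beta<7/9$ if $\alpha\ge1$, and for $0<\beta<1$ if the graph has no edges.

The wider range also improves the power.

COROLLARY 1. *In Example 2, assume* (L), *take $q>\alpha$ and $m\asymp n^{(4\alpha-1)/(4\alpha+1)}$, and compute $c_n$ at $f=I$. Under* (A2), *$\sqrt{m/n}\,(T_n-c_n)/\sigma\Rightarrow N(0,1)$.*

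*Now replace $A$ by transfer functions $A_n$ that are bounded in $\mathcal H^\alpha$ and converge uniformly to $A$. Put $d_n^2=n^{-1}\sum_t\Psi(A_n(\lambda_t)A_n(\lambda_t)^*)$. If $n^{2\alpha/(4\alpha+1)}d_n\to\infty$, the same statistic tends to $+\infty$ in probability.*

This is the minimax rate of the white noise model (Ingster and Suslina [10]). Nadin, Krivobokova and Enikeeva [15] attain it for comparing two independent Gaussian series. For $\alpha=2$, it is $n^{-4/9}$, while the detection rates in [18] are slower than $n^{-7/16}$.

## 5. Proofs of theorems

Multiply $\Psi(\theta,y)$ by a smooth nonnegative cutoff equal to one near $\{(\theta_0,f(\lambda))\}$. It is then nonnegative and compactly supported. By (A4) and (P1) below, this changes $T_n$ with probability tending to zero.

For an array $y=(y_t)$, put $|y|^2=n^{-1}\sum_t\|y_t\|^2$ and
$$\Psi_t(x)=\Psi(\bar f_t+x)-\Psi(\bar f_t)-\Psi'(\bar f_t)x,\qquad F(y)=h^{1/2}\sum_t\Psi_t(y_t).$$
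Note that $h^{1/2}=1/(na^2)=ma^2$ and $\|\Psi_t'(x)\|\le C\|x\|$. Hence
$$F(y+z)-F(y)=h^{1/2}\sum_t\Psi_t'(y_t)z_t+O(a^{-2}|z|^2)=O\big(a^{-2}(|y||z|+|z|^2)\big).\tag{9}$$

Let $\gamma_s$ be i.i.d. $N(0,I_d)$ and $\xi_j=n^{-1/2}\sum_{s=1}^n\gamma_se^{is\lambda_j}$. Under (N), take $d=r$ and $A=f^{1/2}$. With $A_j=A(\lambda_j)$, define
$$y_t^G=\sum_j\omega_{j-t}A_j(\xi_j\xi_j^*-I)A_j^*,\qquad\kappa_n=EF(y^G).$$
Lemmas 3 and 7 show that $y_t=\hat f_t-\bar f_t$ has the following properties.

(P1) $\max_t\|y_t\|=o_p(1)$ and $|y|=O_p(m^{-1/2})$.

(P2) $n^{-1}\sum_tL_ty_t=o_p(a)$ for nonrandom linear forms $L_t$ with $|L|=O(1)$.

(P3) $F(y)-\kappa_n\Rightarrow N(0,\sigma^2)$.

PROOF OF THEOREM 1. A nonnegative function with bounded Hessian satisfies $\|\nabla\Psi\|^2\le C\Psi$. Since $n^{-1}\sum_t\Psi(\bar f_t)=a^2b_n$, the gradient in $(\theta,y)$ obeys $|\nabla\Psi(\theta_0,\bar f)|\le Ca\sqrt{b_n}$. By (P2),
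$$h^{1/2}\sum_t\Psi(\hat f_t)=b_n+h^{1/2}\sum_t\Psi'(\bar f_t)y_t+F(y)=b_n+o_p(1)\sqrt{b_n}+F(y).$$
Expanding $\partial_\theta\Psi$ about $\bar f_t$ gives
$$n^{-1}\sum_t\partial_\theta\Psi(\theta_0,\hat f_t)=O(a\sqrt{b_n})+o_p(a)+O_p(1/m).$$
Therefore, replacing $\theta_0$ by $\hat\theta_n$ changes the normalized sum by
$$a^{-2}\,o_p(e_n)\,(a\sqrt{b_n}+a+m^{-1}+e_n)=o_p(1+\sqrt{b_n}).$$
Now (6) follows from (P3) and Lemma 8, because $\Psi(f_t)=0$.

If $b_n\to b\in(0,\infty]$ along a subsequence, the limit along it is $N(b,\sigma^2)$ or $+\infty$. This proves the last assertion. $\square$

PROOF OF THEOREM 2. Put $\psi(y)=y\,g(\theta_0,y)^{-1}-I$, so that $\psi(f(\lambda))=0$.

(i) Expand $\psi$ to second order and $K$ to third order. Since $K'(I)=0$,
$$\Psi(f_t^{1/2}(I+x)f_t^{1/2})=\langle x,H(\lambda_t)x\rangle+\text{a cubic form}+O(\|x\|^4),$$
uniformly in $t$. The matrix $x=S-I$ is a weighted sum of independent centered terms. Its covariance operator is $\sum_j\omega_j^2$ times the identity, and its third and fourth moments are $O(m^{-2})$. Also,
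$$\sum_j\omega_j^2=\frac{2C_u}m+O(m^{-2}),\qquad\sum_t\operatorname{tr}H(\lambda_t)=\frac n{2\pi}\int_0^\pi\operatorname{tr}H+o(\sqrt n).$$
Summing over $t$ proves (i).

(ii) In the affine case, $\bar f_t$ lies in the affine space, so $\Psi(\bar f_t)=0$. In general, $\Psi\le C\|\psi\|^2$ and $\sqrt{nm}\,h^4/m^2\to0$. It thus suffices to show that $\psi(\bar f_t)=O(h^\rho+h^2/m)$. With $L(\lambda)=\psi'(f(\lambda))$,
$$\psi(\bar f_t)=\sum_j\omega_jL(\lambda_t)(f_{t+j}-f_t)+O(\|\bar f_t-f_t\|^2).$$

If $\alpha\le1$, then $\psi(f_{t+j})=0$ implies $L(\lambda_t)(f_{t+j}-f_t)=O(h^{2\alpha})$, and the claim follows. This is the same cancellation as in the commutator estimate of [3]. The case $\alpha=1$ also settles $\alpha>1$, $q=2$.

If $\alpha>1$, then $L(\lambda)f'(\lambda)=0$ for all $\lambda$, so
$$\frac d{dx}L(\lambda)f(\lambda+x)=\{L(\lambda)-L(\lambda+x)\}f'(\lambda+x).$$
The first factor is a polynomial vanishing at $0$ plus $O(|x|^\alpha)$. The second is a polynomial plus $O(|x|^{\alpha-1})$. Hence $L(\lambda)(f(\lambda+x)-f(\lambda))$ is a polynomial vanishing at $0$ plus $O(|x|^{\alpha+1})$.

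Now $\sum_j\omega_j\lambda_j^l$ is zero for odd $l$, is $O(h^l/m)$ for even $0<l<q$, and is always $O(h^l)$. So the sum over $j$ above is $O(h^{\alpha+1}+h^q+h^2/m)$. Likewise, $\bar f_t-f_t=O(h^\alpha+h^q+h^2/m)$. The claim follows.

(iii) Combine (i), (ii) and Theorem 1. $\square$

PROOF OF THEOREM 3. Here $\Psi=-\log(1-|R_{13\cdot2}|^2)$, where $R_{13\cdot2}$ is the partial coherency. Also $\eta=1/2$ and, by (8), $c_n=N/(m-1)+o(1)$. Thus
$$h^{1/2}(c_n-n\eta/m)=(\tfrac12+o(1))(n/m^3)^{1/2}+o(1).$$

(i) With standard normal innovations, let $Z_{2s}=\varepsilon_{2s}$ and $Z_{is}=\sum_k\phi_k\varepsilon_{2,s-k}+\varepsilon_{is}$ for $i=1,3$. Then (A2) holds. Put $\phi(\lambda)=\sum_k\phi_ke^{ik\lambda}$ and
$$x(\lambda)=\sum_j\omega_j|\phi(\lambda+\lambda_j)|^2-\Big|\sum_j\omega_j\phi(\lambda+\lambda_j)\Big|^2.$$
The partial coherency of $\bar f_t$ is $x(\lambda_t)/(1+x(\lambda_t))$. Hence $b_n\sim h^{1/2}\sum_tx(\lambda_t)^2$. Write
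$$w_k=\sum_j\omega_je^{ik\lambda_j}=\frac{\sin(\pi k(m+1)/n)}{(m+1)\sin(\pi k/n)}.$$

For $\alpha=1$, take $\phi(\lambda)=e^{i\lambda}$. Then $x=1-w_1^2\sim\pi^2h^2/3$, which gives the stated $b_n$.

For $\alpha<1$, take the Weierstrass function $\phi(\lambda)=\sum_{l\ge0}2^{-l\alpha}e^{i2^l\lambda}\in\mathcal H^\alpha$. The even function $x$ has mean $\sum_l2^{-2l\alpha}(1-w_{2^l}^2)$. For $1/h\le2^l<2/h$, we have $|w_{2^l}|\le1/2$, so this mean is at least a constant times $h^{2\alpha}$. The function $\sqrt x$ is $O(h^\alpha)$ and bounded in $\mathcal H^\alpha$. So the average of $x(\lambda_t)$ differs from the mean by $O(h^\alpha n^{-\alpha})=o(h^{2\alpha})$. By the Schwarz inequality, $b_n\asymp\sqrt{nm}\,h^{4\alpha}$.

In both cases, $b_n$ and $(n/m^3)^{1/2}$ enter with positive signs. By (6), (7) holds exactly when both tend to zero.

(ii) Let $p_0=8/(3-\beta)\in(3,4)$. Let $\varepsilon_s$ be a vector of three independent random signs, multiplied by an independent Pareto variable with index $p_0$ and second moment one. Put $\mathbf Z_s=\sqrt{2\pi}\,\varepsilon_s$, so that $A=f=I$.

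In the notation of Lemma 5, $\hat f_t=I+Q_t+D$. Since $n^{2/p_0-1}\sim a$, the stable limit theorem shows that $D=O_p(a)$ and that $D_{13}/a$ has a nondegenerate limit. Lemma 4 applies with $p=3$, so Lemmas 5 and 6 are available. Taylor's formula, (13) and $\frac12\Psi''(I)[D,D]=D_{13}^2$ give
$$h^{1/2}T_n=F(Q)+Y_n+o_p(1),\qquad Y_n=\tfrac12(D_{13}/a)^2.$$
By Lemmas 6 and 8, $X_n=F(Q)-\eta h^{-1/2}\Rightarrow N(0,\sigma^2)$.

If (7) held, then $E\{\arctan(X_n+Y_n)-\arctan X_n\}\to0$. As $Y_n\ge0$ and $X_n$ is tight, this would force $Y_n\to0$ in probability, a contradiction. $\square$

PROOF OF COROLLARY 1. The first assertion follows from Theorem 2, since $\rho>\alpha$.

The lemmas allow $A$ to depend on $n$. By Example 2, Lemma 8 still gives $\kappa_n=h^{1/2}c_n+o(1)$ under the alternatives. Hence (6) holds, with $b_n$ computed from $A_nA_n^*$. The function $\sqrt\Psi$ is Lipschitz, and the smoothing bias is $O(h^\alpha+h^2/m)=O(a)$. Thus $\sqrt{b_n}\ge d_n/a-C$. This tends to infinity because $a\asymp n^{-2\alpha/(4\alpha+1)}$. $\square$

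## 6. Lemmas

The lemmas do not use (1). In the linear case, $A$ may depend on $n$ as in Corollary 1, and $\sigma^2$ then refers to its limit. Put $\alpha_0=\min(\alpha,1)$, and write $\|\cdot\|_k$ for the $L^k$ norm. Sums over $j$ run from $1-m/2$ to $N+m/2$. These indices are distinct modulo $n$ for large $n$.

Cumulant bounds are understood componentwise. We use the product theorem ([1], Theorem 2.3.2): the joint cumulant of the row products of a table is the sum, over indecomposable partitions, of the products of the block cumulants.

Let $V_j$ denote either $A_j\xi_j$ or, under (N), $W_j$. Put $\chi(j)=1\{j\equiv0\bmod n\}+1/n$. For each $k\ge2$, uniformly in the indices,
$$|\operatorname{cum}(V_{j_1},\dots,V_{j_k})|\le C_kn^{1-k/2}\chi(j_1+\dots+j_k),\qquad EV_jV_{j'}^*=f_j1\{j\equiv j'\}+O(1/n).\tag{10}$$
This is immediate in the first case and is Theorem 4.3.2 of [1] in the second. Define $J_j=V_jV_j^*-EV_jV_j^*$ for $j\ne0$, and $J_0=0$. Set $\tilde y_t=\sum_j\omega_{j-t}J_j$.

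LEMMA 1. *For each $k\ge2$,*
$$\max_{j_1}\sum_{j_2,\dots,j_k}|\operatorname{cum}(J_{j_1},\dots,J_{j_k})|=O(1).$$

PROOF. Assume $j_1\ne0$. An indecomposable partition of the rows $(V_{j_i},V_{-j_i})$ into $\nu$ blocks defines a connected multigraph. Its vertices are the blocks, and its $k$ edges carry the labels $j_i$. By (10), the corresponding term is at most $Cn^{\nu-k}\prod_B\chi(s_B)$, where $s_B$ is the sum of the signed labels in block $B$. Let $j_2,\dots,j_k$ range over all residues.

If edge $1$ is not a bridge, choose a rooted spanning tree that avoids it. Given the other labels, the tree labels correspond bijectively to the residues $s_B$ at the nonroot vertices. Summing $\prod_B\chi(s_B)$ over the tree labels therefore gives at most $2^\nu$. There remain $k-\nu$ free labels, and the total is $O(1)$.

If edge $1$ is a bridge, use spanning trees of the two components. This leaves $k-\nu+1$ free labels. In either component, the $s_B$ add up to $\pm j_1\not\equiv0$, so some vertex has $\chi(s_B)=1/n$. There are boundedly many choices of this vertex, and taking it as a root cancels the extra factor $n$. $\square$

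LEMMA 2. (i) *For every $k$, $\|\tilde y_t\|_k=O(m^{-1/2})$. For nonrandom linear forms, $\operatorname{Var}(\sum_tL_t\tilde y_t)\le Cn|L|^2$.*

(ii) *Let $Y=\sum_tP_t(\tilde y_t)$, where the $P_t$ are homogeneous polynomials of degree $k\ge2$ with bounded coefficients. For $l\ge2$, the $l$th cumulant of $Y$ is $O(nm^{-1-l(k-2)/2})$.*

(iii) *If $P_t(x)=\frac12\Psi_t''(0)[x,x]$, then $h^{1/2}(Y-EY)\Rightarrow N(0,\sigma^2)$.*

PROOF. We have $|\omega_j|\le C/m$ and $\sum_j|\omega_j|\le C$. By Lemma 1, the $k$th cumulants of $\tilde y_t$ are $O(m^{1-k})$. Also, $\Gamma_{tt'}=\operatorname{Cov}(\tilde y_t,\tilde y_{t'})$ is $O(1/m)$, and $\sum_{t'}\|\Gamma_{tt'}\|\le C$. This gives (i).

For (ii), expand the cumulant over indecomposable partitions of an $l\times k$ table of $J$'s. Only partitions without singletons contribute, so there are $\nu\le kl/2$ blocks. Rows and blocks form a connected bipartite multigraph with $kl$ edges, each carrying a weight $|\omega_{j-t}|$. Choose a spanning tree rooted at a row, and bound the $kl-l-\nu+1$ weights outside it by $C/m$.

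Now remove leaves successively. At a row, sum its one remaining weight over $t$. At a block, apply Lemma 1 to all labels except the one leading to its parent, and then sum the last weight. Each step costs a constant, and the root costs $n$. So the partition contributes
$$O(nm^{-(kl-l-\nu+1)}),\tag{11}$$
which proves (ii).

In (iii), the normalized cumulants of order $l\ge3$ are $O(h^{l/2-1})$. Regard $P_t$ as an operator. By (11),
$$\operatorname{Var}Y=2\sum_{t,t'}\operatorname{tr}(P_t\Gamma_{tt'}P_{t'}\Gamma_{t't})+O(n/m^2).$$
Terms with $t$ or $t'$ within $m$ of an endpoint total $O(1)$. For the others, (10) gives
$$\Gamma_{tt'}x=\sum_j\omega_{j-t}\omega_{j-t'}f_jxf_j+O(\|x\|/n),$$
and these errors also total $O(1)$. Finally, $m\sum_k(\sum_j\omega_j\omega_{j+k})^2\to2D_u$, where both sums are over all integers. Uniform continuity now yields $h\operatorname{Var}Y\to\sigma^2$. $\square$

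LEMMA 3. *The array $y^G$ satisfies* (P3). *Under* (N), *the array $\hat f-\bar f$ satisfies* (P1)–(P3).

PROOF. Let $y$ be either array, and let $\tilde y$ be built from the corresponding $V$. Then
$$y_t-\tilde y_t=\omega_{-t}(V_0V_0^*-EV_0V_0^*)+O(1/n),$$
so $E|y-\tilde y|^2=O(a^4)$. Properties (P1) and (P2) follow from Lemma 2(i), using a high moment and a union bound for the maximum. By (9), $E|F(y)-F(\tilde y)|\to0$.

In the Gaussian case, $\xi_0,\dots,\xi_N$ are independent. Reflecting an index into $[0,N]$ does not increase its distance from $t$. So the $\tilde y_t$ are $m$-dependent. The part of $F(\tilde y)$ beyond the quadratic term therefore has variance $O(h\cdot nm\cdot m^{-3})=O(1/m)$. Lemma 2(iii) gives (P3).

Under (N), expand $\Psi_t$ to degree $k_0-1$. The remainder contributes $O(\sqrt{nm}\,m^{-k_0/2})=o(1)$ to $F$ in $L^1$, for both choices of $V$. By Lemma 2(ii), the terms of degree at least three have variance $O(1/m)$.

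It remains to compare the means. In a moment of $2k$ entries of $V$, a partition containing a block of size at least three has at most $k-1$ blocks. By (10), it contributes $O(1/n)$. The pairings agree up to $O(1/n)$ for the two choices of $V$. Hence the moments of $\tilde y_t$ agree up to $O(1/n)$, and $EF(\tilde y)=\kappa_n+O(h^{1/2})+o(1)$. $\square$

We turn to linear series. Say that i.i.d. vectors $\varepsilon_1,\dots,\varepsilon_n$, whose law may depend on $n$, satisfy **(M)** if they have mean $0$ and covariance $I$, and $\mu_k=E\|\varepsilon_1\|^k$ obeys
$$\mu_k\le C_kn^{k/3-1}\quad(k=3,4,\dots),\qquad\mu_4=o(m).$$

LEMMA 4. *Let the innovations have a fixed law with mean $0$, covariance $I$ and finite $p$th moment. Suppose that $3\le p<4$ and $n^{4/p-1}=O(m)$, as is the case under* (L). *Then $\varepsilon_1,\dots,\varepsilon_n$ coincide, with probability tending to one, with vectors satisfying* (M).

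PROOF. Choose $x_n=o(n^{1/p})$ such that $x_n^{-p}E[\|\varepsilon\|^p;\|\varepsilon\|>x_n]=o(1/n)$. Put $\pi_n=x_n^{-2}E[\|\varepsilon\|^2;\|\varepsilon\|>x_n]$, which is $o(1/n)$. If $\pi_n=0$, leave $\varepsilon$ unchanged.

Otherwise, let $\mathcal E$ be the union of $\{\|\varepsilon\|>x_n\}$ and an independent event of probability $\pi_n$. Then $\pi_n\le P(\mathcal E)\le2\pi_n$ and $E(\|\varepsilon\|^2\mid\mathcal E)\le2x_n^2$. On $\mathcal E$, replace $\varepsilon$ by
$$E(\varepsilon\mid\mathcal E)+\operatorname{Cov}(\varepsilon\mid\mathcal E)^{1/2}\varsigma,$$
where $\varsigma$ is an independent vector of random signs.

The new vector has the same mean and covariance, is bounded by $Cx_n$, and has bounded $p$th moment. So $\mu_3=O(1)$ and $\mu_k=o(n^{k/p-1})$ for $k\ge4$. Do this independently for each $s$. $\square$

Put $\zeta_j=n^{-1/2}\sum_{s=1}^n\varepsilon_se^{is\lambda_j}$, $\hat\Sigma=n^{-1}\sum_{s=1}^n\varepsilon_s\varepsilon_s'$ and $D=\hat\Sigma-I$. Define
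$$Q_t=\sum_j\omega_{j-t}A_j(\zeta_j\zeta_j^*-\hat\Sigma)A_j^*,\qquad\Delta_t=\sum_j\omega_{j-t}A_jDA_j^*.$$
The form $Q_t$ contains only products of innovations at distinct times. Hence $\ell_{ts}=\partial Q_t/\partial\varepsilon_s$ does not depend on $\varepsilon_s$. Identifying gradients with elements of $\mathbb H$, set
$$B_j=\sum_t\omega_{j-t}\Psi_t'(Q_t),\qquad U=h\sum_j\|B_j\|^2(\|\zeta_j\|^2+\operatorname{tr}\hat\Sigma).$$

LEMMA 5. *Under* (M), *for each integer $k\ge3$, we have $\|\zeta_j\|_k=O(1)$ and*
$$\|Q_t\|_k+\sqrt n\,\|\ell_{ts}\|_k\le C_k(m^{-1/2}+n^{-1/6}m^{-1/k}).\tag{12}$$
*The array $Q$ satisfies* (P1) *and* (P2). *Moreover, $\|U\|_{5/4}=O(1)$ and*
$$h^{1/2}\sum_t\Psi_t'(Q_t)\Delta_t=a^{-2}\|D\|\,O_p(n^{-1/2}+m^{-1}).\tag{13}$$
*The right-hand side of* (13) *is $o_p(1)$ if $D=o_p(e_n)$.*

PROOF. We use Rosenthal's inequality for martingale differences $d_s$ ([8], Theorem 2.12):
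$$E\Big|\sum_sd_s\Big|^k\le C_kE\Big(\sum_sE(|d_s|^2\mid\mathcal F_{s-1})\Big)^{k/2}+C_k\sum_sE|d_s|^k.$$
It gives the bound on $\zeta_j$ at once.

The coefficients of $Q_t$ depend on $s-s'$ modulo $n$ and are $O(1/n)$. By Parseval's identity, their squares sum over $s'$ to $O(a^4)$. Thus
$$E\|\ell_{ts}\|^k\le C(a^{2k}+\mu_kn^{2-k}a^4),$$
which is (12) for $\ell_{ts}$. The same bound holds for the part $\ell_{ts}^-$ involving only $s'<s$. Applying the inequality to $Q_t=\sum_s\ell_{ts}^-\varepsilon_s$ gives $E\|Q_t\|^k\le C(n^{k/2}+n\mu_k)\max_sE\|\ell_{ts}^-\|^k$. This completes (12).

The bound (12) is $O(m^{-1/2})$ for $k=3$ and $O(m^{-1/6})$ for every $k$. This gives (P1) and $\|B_j\|_3=O(m^{-1/2})$. Since $\operatorname{tr}\hat\Sigma=n^{-1}\sum_{j=1}^n\|\zeta_j\|^2$, Hölder's inequality bounds $\|U\|_{5/4}$.

The form $\sum_tL_tQ_t$ has coefficients $n^{-1}\sum_jC_je^{i(s-s')\lambda_j}$ for $s\ne s'$, where $\sum_j\|C_j\|^2\le Cn|L|^2$. By Parseval's identity, its variance is $O(n|L|^2)$. This gives (P2).

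Finally, $\Psi_t'(Q_t)=\Psi_t''(0)Q_t+O(\|Q_t\|^2)$. Applying the variance bound to the coefficient of each entry of $D$ gives (13). $\square$

The next proof uses Lindeberg's method (see Chatterjee [2]), with interpolation by mixtures as in Knowles and Yin [12]. Mixtures preserve cyclic symmetry. This lets us bound a single partial derivative through the norm of the whole gradient.

LEMMA 6. *Under* (M), *$F(Q)-\kappa_n\Rightarrow N(0,\sigma^2)$.*

PROOF. For Gaussian innovations, $y^G=Q+\Delta$ and $D=O_p(n^{-1/2})$. The assertion then follows from Lemma 3, (9) and (13).

Let $\mathcal L_1$ be the law of $\varepsilon_1$, let $\mathcal L_0=N(0,I)$, and put $\mathcal L_\tau=\tau\mathcal L_1+(1-\tau)\mathcal L_0$. From now on, the innovations are i.i.d. with law $\mathcal L_\tau$. Condition (M), and every bound below, is uniform in $\tau\in[0,1]$.

Let $\varphi$ be bounded with three bounded derivatives. Since $Q$ is invariant under cyclic shifts of the innovations,
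$$\frac d{d\tau}E\varphi(F(Q)-\kappa_n)=nE\int\varphi(F_1(z)-\kappa_n)\,(\mathcal L_1-\mathcal L_0)(dz),\tag{14}$$
where $F_1(z)$ is $F(Q)$ with $\varepsilon_1$ replaced by $z$. It suffices to show that (14) tends to zero.

Put $\Lambda_1=\|F_1'(0)\|$. Because $Q_t$ is affine in $z$, the $k$th derivative of $F_1$ is bounded, for $k=2,3$, by
$$\Lambda_k=Ch^{1/2}\sum_t\|\ell_{t1}\|^k.$$
No $\Lambda_k$ depends on $z$. Let $\vartheta(x)=x^2\min(x,1)$. Expand $F_1$ to second order, and then expand $\varphi$. This shows that $\varphi(F_1(z)-\kappa_n)$ differs from a quadratic polynomial in $z$ by at most
$$C\{(\Lambda_3+\Lambda_1\Lambda_2)\|z\|^3+\Lambda_2^2\|z\|^4+\vartheta(\Lambda_1\|z\|)\}.$$
The polynomial integrates to zero in (14). Hence, with $\mu_4\ge1$ denoting the fourth moment of $\mathcal L_1$, (14) is bounded in absolute value by
$$CnE\{\Lambda_3+\mu_4\Lambda_2^2+\Lambda_1\Lambda_2+\vartheta(\Lambda_1)\}.$$
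By (12), $nE\Lambda_3=O(1/m)$ and $n\mu_4E\Lambda_2^2\le C\mu_4(m^{-1}+n^{-2/3})\to0$.

For the last two terms, put $G_s=\|\partial F(Q)/\partial\varepsilon_s\|$. The derivative of $F(Q)$ in a unit direction $x=(x_1,\dots,x_n)$ is
$$h^{1/2}\sum_j\big\langle B_j,A_j(\hat x_j\zeta_j^*+\zeta_j\hat x_j^*-\dot\Sigma)A_j^*\big\rangle.$$
Here $\hat x$ is the unitary Fourier transform of $x$, and $\|\dot\Sigma\|\le2(\operatorname{tr}\hat\Sigma/n)^{1/2}$. The Schwarz inequality yields $\sum_sG_s^2\le CU$. Also, by (12) with large $k$,
$$\max_sG_s\le C\sqrt m\,|Q|\cdot\sqrt n\max_{t,s}\|\ell_{ts}\|=o_p(1).$$

The $G_s$ are identically distributed, and $\Lambda_1\le G_1+\Lambda_2\|\varepsilon_1\|$. Therefore $nE\Lambda_1^2=O(1)$, and so $nE\Lambda_1\Lambda_2\to0$. Finally, $\vartheta(x+x')\le8\vartheta(x)+8x'^2$ gives
$$nE\vartheta(\Lambda_1)\le CE\big[U\min(\max_sG_s,1)\big]+CnE\Lambda_2^2.$$
This tends to zero because $U$ is bounded in $L^{5/4}$. $\square$

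LEMMA 7. *Under* (L), *the array $y=\hat f-\bar f$ satisfies* (P1)–(P3).

PROOF. The Marcinkiewicz–Zygmund law of large numbers gives $D=o_p(n^{2/p-1})=o_p(e_n)$. By Lemma 4, we may assume (M) for $\varepsilon_1,\dots,\varepsilon_n$.

We use Bartlett's factorization. Extend these $n$ innovations periodically to a sequence $\varepsilon_s^\circ$, and put $R_s=\sum_k\Phi_k(\varepsilon_{s-k}-\varepsilon_{s-k}^\circ)$. Then
$$W_j=A_j\zeta_j+\hat R_j,\qquad\hat R_j=(2\pi n)^{-1/2}\sum_{s=1}^nR_se^{is\lambda_j}.$$
Parseval's identity for $A(\cdot+\pi/(2L))-A$ gives $\sum_{L\le|k|<2L}\|\Phi_k\|^2\le CL^{-2\alpha_0}$. Only lags $|k|\ge s^*=\min(s,n+1-s)$ enter $R_s$. In the range $2^ls^*\le|k|<2^{l+1}s^*$, each residue modulo $n$ occurs at most $2^{l+1}$ times. Hence
$$\|R_s\|_2\le C\sum_{l\ge0}2^{l/2}(2^ls^*)^{-\alpha_0}\le C(s^*)^{-\alpha_0}.\tag{15}$$
In particular, $\sum_j\|\hat R_j\|^2=O_p(1)$.

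Write $y=Q+\Delta+z^{(1)}+z^{(2)}$, where
$$z_t^{(1)}=\sum_j\omega_{j-t}(\hat R_j\zeta_j^*A_j^*+A_j\zeta_j\hat R_j^*),\qquad z_t^{(2)}=\sum_j\omega_{j-t}\hat R_j\hat R_j^*.$$
For every $\epsilon>0$, we have $\max_j\|\zeta_j\|=O_p(n^\epsilon)$. Therefore
$$\max_t\|z_t^{(1)}\|=O_p(n^\epsilon m^{-1/2}),\qquad|z^{(1)}|=O_p(n^{\epsilon-1/2}).$$
Also, $\max_t\|z_t^{(2)}\|=O_p(1/m)$ and $\sum_t\|z_t^{(2)}\|=O_p(1)$, so $|z^{(2)}|=O_p(a^2)$. By (A1), $|y-Q|=o_p(a)$ and $\max_t\|y_t-Q_t\|=o_p(1)$. Thus (P1) and (P2) follow from Lemma 5.

By (9) and (13),
$$F(y)-F(Q)=h^{1/2}\sum_t\Psi_t'(Q_t)z_t^{(1)}+o_p(1)=\sum_s\Xi_sR_s+o_p(1),$$
with the row vectors
$$\Xi_s=2\Big(\frac h{2\pi n}\Big)^{1/2}\operatorname{Re}\sum_t\Big\{\sum_j\omega_{j-t}e^{is\lambda_j}\zeta_j^*A_j^*\Big\}\Psi_t'(Q_t).$$
The $\zeta_j$ are orthogonal, so the expression in braces has $L^2$ norm $O(m^{-1/2})$. Hence $E\|\Xi_s\|=O(m^{-1/2})$. Summing over $t$ first and using Parseval's identity also gives $\sum_s\|\Xi_s\|^2\le CU$.

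For fixed $L$, the terms with $s^*\le L$ are therefore $o_p(1)$. By (15) and the Schwarz inequality, the sum of the others has $L^1$ norm $O(L^{1/2-\alpha_0})$. Letting $n\to\infty$ and then $L\to\infty$ gives $F(y)-F(Q)=o_p(1)$. Lemma 6 now gives (P3). $\square$

LEMMA 8. *With $\Psi$ cut off as in Section 5,*
$$\kappa_n=h^{1/2}\sum_t\{E\Psi(f_t^{1/2}Sf_t^{1/2})-\Psi(f_t)\}+o(1).$$
*The expectations may be restricted to $\|S-I\|\le\epsilon_0$.*

PROOF. For a centered random matrix $y$, put
$$\mathcal R(x,y)=E\Psi(x+y)-\Psi(x)=E\int_0^1(1-\tau)\Psi''(x+\tau y)[y,y]\,d\tau.$$
Then $\kappa_n=h^{1/2}\sum_t\mathcal R(\bar f_t,y_t^G)$. The $O(m)$ indices within $m$ of an endpoint contribute $O(h^{1/2})$ to either side of the assertion.

For the other $t$, let $y_t^0=A_t\sum_j\omega_{j-t}(\xi_j\xi_j^*-I)A_t^*$. Then $f_t+y_t^0$ has the law of $f_t^{1/2}Sf_t^{1/2}$. Independence gives
$$\|y_t^0\|_4=O(m^{-1/2}),\qquad\|y_t^G-y_t^0\|_4=O(h^{\alpha_0}m^{-1/2}).$$
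Also, $\bar f_t-f_t=O(h^{\alpha_0})$. Since $\Psi''$ is bounded and Lipschitz,
$$\mathcal R(\bar f_t,y_t^G)-\mathcal R(f_t,y_t^0)=O(h^{\alpha_0}/m).$$
The total error is $O(h^{\alpha_0-1/2})=o(1)$. The last assertion holds because $P(\|S-I\|>\epsilon_0)=O(m^{-k})$ for every $k$. $\square$
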